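\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mydef}[1]{\underline{\smash{\emph{#1}}}}
\newcommand{\eqdef}{\stackrel{\textup{\tiny def}}{=}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Enumerating bipartite maps of higher genus:\\ a short proof of the Chapuy--Fang theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
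The main result of Chapter~4 of Fang's thesis, obtained with Chapuy, expresses the generating functions of rooted and unrooted bipartite maps of genus $g$, counted by face degrees, as rational functions of finitely many ``Greek variables''. We give a short and self-contained proof. It uses two elementary identities on formal power series, one induction and Euler's relation for homogeneous functions, and it gives sharper degree bounds. Two clauses of the original statements are false as printed: an additive constant is missing, and one inequality fails in genus~$3$. We correct them and prove that both corrections are needed.
\end{abstract}

\section{Introduction}

Bender and Canfield~\cite{BC} found that the generating functions of rooted maps in all genera become rational after one algebraic change of variable. For bipartite maps, Chapuy and Fang extended this to series that record the degree of every face. Their theorem appears in \cite{CF}, and under the title ``Main result'' in Fang's thesis \cite[Section~4.3]{Fang}. It is the subject of this article. We do not treat the independent results in the other chapters of the thesis.

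The proof in \cite{CF,Fang} adapts the topological recursion~\cite{EO}. After bounding the face degrees, it locates the zeros of a kernel among Puiseux series and derives a residue formula. The kernel is then expanded at two points by counting lattice paths, and four notions of degree are followed through an induction. For unrooted maps, an integration produces logarithms, which are excluded by means of an algebraicity theorem proved bijectively in~\cite{Chapuy}. Topological recursion for bipartite maps is also studied in \cite{KZ,BH}, and for more general models in~\cite{BCCG}.

The work closest to our proof is older. Ambj{\o}rn, Kristjansen and Makeenko~\cite{AKM} studied the complex matrix model, whose diagrams are bipartite maps. Starting from a contour integral for the planar solution, they introduced two families of \emph{moments} and inverted the linear part of the loop equation by a triangular recursion. We borrow both ideas. A case analysis then gave them a weaker form of the rooted theorem, with separate bounds for the two families. They did not treat unrooted series. Goulden, Guay-Paquet and Novak~\cite{GGPN} used a related operator method, in formal power series, for monotone Hurwitz numbers. Our unrooting step also has precedents. Writing the rooted series in terms of derivatives of moments, and the homogeneity of degree $2-2g$, appear in \cite{ACKM} for the Hermitian model. Unrooting through a division by $2-2g$ appears in \cite{CE,Chekhov,EO}.

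Our contribution is to remove most of the computation from this approach and to carry it through to the whole theorem. We write all Greek variables as values of one linear form. One identity, \eqref{eq:id1}, gives their derivatives, and another, \eqref{eq:id2}, gives the matrix of the kernel. A single weight replaces both the case analysis of \cite{AKM} and the pole degrees of \cite{Fang}. The unrooted series is obtained without integration, so there are no logarithms to exclude. We never bound the face degrees, and we use no result from the works cited above, not even in genus~$0$.

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:strategy} deduces the rooted case from three propositions, which are proved in Sections~\ref{sec:greek} and~\ref{sec:kernel}. Section~\ref{sec:unroot} deals with unrooted maps. Section~\ref{sec:comments} justifies our two corrections and is not needed for the proof.

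\section{Main results}\label{sec:main}

A \mydef{bipartite map} of genus $g$ is a connected graph, with vertices properly colored black and white, embedded in the closed oriented surface of genus $g$ so that all faces are disks. It is \mydef{rooted} if a black corner is distinguished. Let $F_g$ be the ordinary generating function of rooted bipartite maps of genus $g$, where $t$ marks edges, $x$ marks half the degree of the root face, and $p_k$ marks the other faces of degree $2k$. The map without edges contributes $1$ to $F_0$. For $g\geq1$, let $L_g$ be the exponential generating function of unrooted bipartite maps of genus $g$ with labeled edges (the \emph{rotation systems} of \cite{Fang}), where $p_k$ marks all faces of degree $2k$. A face of degree $2k$ has $k$ black corners, so
\[
F_g=\Gamma L_g,\qquad\text{where}\quad \Gamma\eqdef\sum_{k\geq1}kx^k\partial_k,\quad \partial_k\eqdef\frac{\partial}{\partial p_k}.
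\]

Put $C_k=\binom{2k-1}{k}$, and define the series $z$ and $u$ by
\[
z=t\Big(1+\sum_{k\geq1}C_kp_kz^k\Big),\qquad u=x(1+uz)^2 .
\]
The \mydef{Greek variables} are the following series, where $i\geq1$:
\begin{align*}
\eta&\eqdef\sum_{k\geq1}(k-1)C_kp_kz^k, &
\eta_i&\eqdef\sum_{k\geq1}(k-1)k^iC_kp_kz^k,\\
\zeta&\eqdef\sum_{k\geq1}\frac{k-1}{2k-1}C_kp_kz^k, &
\zeta_i&\eqdef\sum_{k\geq1}\frac{(-2)^{i+1}k(k-1)\cdots(k-i)}{(2k-1)(2k-3)\cdots(2k-2i-1)}C_kp_kz^k .
\end{align*}
For an integer partition $\alpha$, of size $|\alpha|$ and length $\ell(\alpha)$, we write $\eta_\alpha=\prod_i\eta_{\alpha_i}$, and similarly for $\zeta_\alpha$. An \mydef{admissible monomial} is an expression
\[
\frac{\eta_\alpha\zeta_\beta}{(1-\eta)^a(1+\zeta)^b}\qquad\text{with } a\geq\ell(\alpha)\text{ and } b\geq\ell(\beta).
\]
Its \mydef{order} is $a+b-\ell(\alpha)-\ell(\beta)$, and its \mydef{weight} is $|\alpha|+3|\beta|$.

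\begin{thm}[Unrooted maps, $g\geq2$]\label{thm:unrooted}
For $g\geq2$, there are rational numbers $c_g$ and $c^{\alpha,\beta}_{a,b}$ such that
\[
L_g=c_g+\sum_{\alpha,\beta,a,b}c^{\alpha,\beta}_{a,b}\frac{\eta_\alpha\zeta_\beta}{(1-\eta)^a(1+\zeta)^b}.
\]
The sum is over the finitely many admissible monomials with $a+b=\ell(\alpha)+\ell(\beta)+2g-2$ and $|\alpha|+3|\beta|\leq3(g-1)$.
\end{thm}

\begin{thm}[Unrooted maps, $g=1$]\label{thm:torus}
We have $\displaystyle L_1=\frac1{24}\log\frac1{1-\eta}+\frac18\log\frac1{1+\zeta}$.
\end{thm}

\begin{thm}[Rooted maps]\label{thm:rooted}
For $g\geq1$, there are rational numbers $d^{\alpha,\beta}_{a,b,c,\pm}$ such that
\[
F_g=\sum_{c=1}^{6g-1}\sum_{\alpha,\beta,a,b}\frac{\eta_\alpha\zeta_\beta}{(1-\eta)^a(1+\zeta)^b}
\left(\frac{d^{\alpha,\beta}_{a,b,c,+}}{(1-uz)^c}+\frac{d^{\alpha,\beta}_{a,b,c,-}}{(1+uz)^c}\right).
\]
The inner sum is over admissible monomials with $a+b=\ell(\alpha)+\ell(\beta)+2g-1$. It is finite, since $d^{\alpha,\beta}_{a,b,c,\pm}\neq0$ implies
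\begin{equation}\label{eq:bound}
(2\mp1)\Big\lceil\frac{1+c}2\Big\rceil+|\alpha|+3|\beta|\leq3g .
\end{equation}
\end{thm}

\begin{rmk}\label{rmk:compare}
The bounds of \cite{CF,Fang} have $|\beta|$ where ours have $3|\beta|$, and the condition $a\geq\ell(\alpha)$ is not stated there. Our theorems imply every clause of the original ones except the following two, which we disprove in Section~\ref{sec:comments}.
\begin{enumerate}
\item[(a)] The original statement of Theorem~\ref{thm:unrooted} has no constant $c_g$, although the example that follows it displays $c_2=1/120$.
\item[(b)] For the sign $-$, the original statement of Theorem~\ref{thm:rooted} asserts $\lceil\frac{1+c}2\rceil+|\alpha|+|\beta|\leq g$. Our bound \eqref{eq:bound} is this inequality with $|\alpha|/3$ in place of $|\alpha|$.
\end{enumerate}
\end{rmk}

\section{Proof strategy of Theorem~\ref{thm:rooted}}\label{sec:strategy}

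From now on $t=1$. Nothing is lost, since the substitution $x\gets tx$, $p_k\gets t^kp_k$ restores $t$ in $F_g$, $L_g$, $uz$ and $p_kz^k$. We write $\p=(p_1,p_2,\ldots)$ and compute in the ring $\Q((x))[[\p]]$. The operator $[x^{\geq0}]$ keeps the non-negative powers of $x$, and $[x^{>0}]$ and $[x^{<0}]$ are defined likewise. The derivation $\Gamma$ is applied only to power series. We set
\[
U\eqdef x^{-1}-\sum_{k\geq1}p_kx^{-k},\qquad X\eqdef xz,\qquad w\eqdef1-4X,\qquad s\eqdef\sqrt w=\frac{1-uz}{1+uz},
\]
where the last equality comes from $X=uz/(1+uz)^2$.

\subsection{The functional equation}

The \mydef{kernel} is the $\Q[[\p]]$-linear operator $K$ on $\Q[[x,\p]]$ given by $Kf\eqdef[x^{\geq0}](U-2F_0)f$. The following equations are classical.

\begin{prop}[Tutte equation]\label{prop:tutte}
The series $F_0$ is the only power series with $[x^0]F_0=1$ and $[x^{\geq0}]UF_0=F_0^2$. For $g\geq1$, the series $F_g$ is the only power series with $[x^0]F_g=0$ and
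\[
KF_g=H_g,\qquad\text{where}\quad H_g\eqdef\Gamma F_{g-1}+\sum_{h=1}^{g-1}F_hF_{g-h}.
\]
\end{prop}
\begin{proof}
In a map with at least one edge, delete the edge that follows the root corner. The reverse operation takes a rooted map, whose root face has degree $2n$, and joins its root corner to a white corner. There are three cases.
\begin{itemize}
\item The white corner is in the root face. The $n$ choices cut off a face of degree $2k$, with $1\leq k\leq n$, and they turn $x^n$ into $x\sum_{k=1}^np_kx^{n-k}$.
\item It is in another face. The two faces merge and the genus grows by one, which gives the operator $x\Gamma$.
\item It is the marked corner of a second map. Exchanging colors shows that such maps are also counted by the series $F_h$. The two genera add up.
\end{itemize}
Hence, with $F_{-1}=0$,
\[
F_g=\mathbf 1_{g=0}+x\Big([x^{\geq0}]\sum_{k\geq1}p_kx^{-k}F_g+\Gamma F_{g-1}+\sum_{h=0}^gF_hF_{g-h}\Big),
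\]
which is equivalent to the stated conditions. With $\deg x=1$ and $\deg p_k=k$, this equation determines each homogeneous component of $F_g$ from components of lower degree.
\end{proof}

\subsection{Three propositions}

For $j\in\Z$, we define
\[
e_j\eqdef Xs^{2j-1},\qquad
\kappa_j\eqdef\begin{cases}1-\eta&\text{if }j<0,\\ 1+\zeta&\text{if }j\geq0,\end{cases}\qquad
\omega(j)\eqdef\begin{cases}1-j&\text{if }j<0,\\ 3j+3&\text{if }j\geq0.\end{cases}
\]
Note that $\omega(j)=\max(1-j,3j+3)$. Let $\G_{d,n}$ be the $\Q$-span of the admissible monomials of order $d$ and weight at most $n$. It is zero for $n<0$, and $\G_{d,n}\G_{d',n'}\subseteq\G_{d+d',n+n'}$. We give the weight $\omega(j)$ to both $e_j/\kappa_j$ and $w^j$, by setting
\[
\E_{d,n}\eqdef\sum_{j\in\Z}\G_{d,n-\omega(j)}\,\frac{e_j}{\kappa_j},\qquad
\W_{d,n}\eqdef\sum_{j\in\Z}\G_{d,n-\omega(j)}\,w^j .
\]

\begin{prop}[Products and action of $\Gamma$]\label{prop:gamma}
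We have $\E_{d,n}\E_{d',n'}\subseteq\W_{d+d'+2,\,n+n'}$ and $\Gamma\E_{d,n}\subseteq\W_{d+2,\,n+3}$.
\end{prop}

\begin{prop}[Planar case]\label{prop:planar}
We have $Ks^{-1}=0$ and $\Gamma F_0=X^2/w^2=(w^{-2}-2w^{-1}+1)/16$.
\end{prop}

\begin{prop}[Inverting the kernel]\label{prop:kernel}
We have $\W_{d,n}\subseteq K\E_{d,n}$.
\end{prop}

The first of these is proved in Section~\ref{sec:greek}, and the other two in Section~\ref{sec:kernel}.

\subsection{Proof of Theorem~\ref{thm:rooted}}

We show by induction on $g\geq1$ that
\begin{equation}\label{eq:induction}
H_g\in\W_{2g-2,\,3g}\qquad\text{and}\qquad F_g\in\E_{2g-2,\,3g}.
\end{equation}
For $g=1$, the claim on $H_g$ follows from Proposition~\ref{prop:planar}. For $g\geq2$, it follows from the induction hypothesis and Proposition~\ref{prop:gamma}. By Proposition~\ref{prop:kernel}, we then have $H_g=Kf$ for some $f\in\E_{2g-2,3g}$. Since $[x^0]f=0$, Proposition~\ref{prop:tutte} gives $f=F_g$.

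Thus $F_g$ is a linear combination of terms $Te_j$, where $T$ is an admissible monomial of order $2g-1$ and weight at most $3g-\omega(j)$. It remains to expand
\[
4e_j=(s^{2j-1}+1)-(s^{2j+1}+1).
\]
We have $s^{\mp1}=2(1\mp uz)^{-1}-1$. So for odd $n>0$, the series $s^{\mp n}+1$ is a polynomial of degree $n$ in $(1\mp uz)^{-1}$ without constant term. For $j<0$, we obtain the powers $(1-uz)^{-c}$ with $1\leq c\leq1-2j$. For $j\geq0$, we obtain the powers $(1+uz)^{-c}$ with $1\leq c\leq2j+1$, and also $(1-uz)^{-1}$ when $j=0$. In every case $(2\mp1)\lceil\frac{1+c}2\rceil\leq\omega(j)$. This proves \eqref{eq:bound}, which forces $c\leq6g-1$.\qed

\section{Structure of the Greek variables}\label{sec:greek}

Let $\br f\eqdef[x^0]Uf$. For $f=\sum_ka_kX^k$ with rational coefficients, the equation of $z$ gives
\begin{equation}\label{eq:form}
\br f=a_1z-\sum_{k\geq1}a_kp_kz^k=a_1+\sum_{k\geq1}(a_1C_k-a_k)p_kz^k .
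\end{equation}
In particular $\br{s^{-1}}=2$, because $s^{-1}=1+2\sum_{k\geq1}C_kX^k$. For $j\in\Z$, we define the \mydef{moments}
\[
m_j\eqdef\br{e_j},\qquad M_j\eqdef\tfrac14\br{s^{-1}-s^{2j+1}},\qquad\text{so that}\quad m_j=M_j-M_{j-1},\quad M_{-1}=0 .
\]
We also use the operator $D\eqdef x\,\partial/\partial x$, which satisfies
\begin{equation}\label{eq:D}
Ds^{2j+1}=-(4j+2)e_j,\qquad De_j=(j+\tfrac12)e_j-(j-\tfrac12)e_{j-1}.
\end{equation}
For $i\geq0$, let $\cA_i$ be the $\Q$-span of $1-\eta,\eta_1,\ldots,\eta_i$, and let $\cB_i$ be that of $1+\zeta,\zeta_1,\ldots,\zeta_i$.

\begin{lem}\label{lem:span}
We have $m_{-1}=1-\eta$ and $m_0=1+\zeta$. The space $\cA_i$ is spanned by $m_{-1},\ldots,m_{-1-i}$, and also by $M_{-2},\ldots,M_{-2-i}$. The space $\cB_i$ is spanned by $m_0,\ldots,m_i$, and also by $M_0,\ldots,M_i$. Consequently, for all $j$,
\begin{equation}\label{eq:momentweights}
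m_j/\kappa_j\in\G_{0,\,\omega(j)-2},\qquad M_j/\kappa_j\in\G_{0,\,\omega(j)-3}.
\end{equation}
\end{lem}
\begin{proof}
We have $[X^k]e_{-1}=kC_k$, since $e_{-1}=\frac12Ds^{-1}$. Iterating $\binom{2k-2}{k-1}=\frac{k}{2(2k-1)}\binom{2k}k$ gives, for $i\geq0$ and $k\geq1$,
\[
[X^k]X^ie_0=\frac{2^{-i}\,k(k-1)\cdots(k-i)}{(2k-1)(2k-3)\cdots(2k-2i-1)}\,C_k .
\]
We now read from \eqref{eq:form} that, for $i\geq1$,
\[
1-\eta=\br{e_{-1}},\quad \eta_i=-\br{(D-1)D^{i-1}e_{-1}},\qquad 1+\zeta=\br{e_0},\quad \zeta_i=2\br{(w-1)^ie_0}.
\]
By \eqref{eq:D}, the series $D^ke_{-1}$ with $0\leq k\leq i$ span the same space as $e_{-1},\ldots,e_{-1-i}$. The series $(w-1)^ke_0$ with $0\leq k\leq i$ span the same space as $e_0,\ldots,e_i$. This proves the claims on the $m_j$. Those on the $M_j$ follow by taking partial sums.
\end{proof}

\begin{lem}\label{lem:dM}
Let $\lambda\eqdef\Gamma z/z$. Then $\lambda=e_{-1}/\kappa_{-1}$, and $\Gamma M_j=-(j+\frac12)(e_j-m_j\lambda)$ for all $j$.
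\end{lem}
\begin{proof}
For $f\in\Q[[X]]$, applying $\Gamma$ to the middle expression in \eqref{eq:form} gives
\begin{equation}\label{eq:id1}
\Gamma\br f=\lambda\br{Df}-Df .
\end{equation}
Take $f=s^{2j+1}$. As $\br{s^{-1}}$ is constant, \eqref{eq:D} gives the formula for $\Gamma M_j$. For $j=-1$ this formula reads $e_{-1}=m_{-1}\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gamma}]
We have $16e_ie_j=w^{i+j-1}-2w^{i+j}+w^{i+j+1}$. The expression of $\omega$ as a maximum shows that $\omega(i+j+\varepsilon)\leq\omega(i)+\omega(j)$ for $|\varepsilon|\leq1$. Hence $e_ie_j\in\W_{0,\omega(i)+\omega(j)}$. Since $1/(\kappa_i\kappa_j)\in\G_{2,0}$, the first inclusion follows.

By Lemma~\ref{lem:dM} and \eqref{eq:momentweights}, we have $(\Gamma M_j)/\kappa_j\in\E_{0,\omega(j)}$. By Lemma~\ref{lem:span}, this gives
\[
\frac{\Gamma\cA_i}{1-\eta}\subseteq\E_{0,\,i+3},\qquad\frac{\Gamma\cB_i}{1+\zeta}\subseteq\E_{0,\,3i+3}.
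\]
An admissible monomial is a product of factors $\frac1{1-\eta}$, $\frac1{1+\zeta}$, $\frac{\eta_i}{1-\eta}$ and $\frac{\zeta_i}{1+\zeta}$. The Leibniz rule therefore gives $\Gamma\G_{d,n}\subseteq\E_{d,n+3}$. Moreover, since $\Gamma e_j=\lambda De_j$,
\[
\Gamma\Big(\frac{e_j}{\kappa_j}\Big)=\frac{e_{-1}\,De_j}{\kappa_{-1}\kappa_j}-\frac{e_j}{\kappa_j}\cdot\frac{\Gamma\kappa_j}{\kappa_j}\ \in\ \W_{2,\,\omega(j)+3}.
\]
Here we used \eqref{eq:D}, together with $\omega(-1)=2$ and $\omega(j-1)\leq\omega(j)+1$. The second inclusion now follows from the first one and the Leibniz rule.
\end{proof}

\section{Structure of the kernel}\label{sec:kernel}

The planar series was first computed in \cite{BCplanar}. What we need about it can be obtained by separating positive and negative powers of $x$.

\begin{proof}[Proof of Proposition~\ref{prop:planar}]
Let $N=[x^{<0}](U/s)$ and $G=\frac12(U-sN)=\frac s2[x^{\geq0}](U/s)$. Then $G$ is a power series with $[x^0]G=\frac12\br{s^{-1}}=1$. Since $w$ has degree $1$ in $x$, the series
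\[
4(UG-G^2)=U^2-wN^2
\]
contains only negative powers of $x$. So $G=F_0$ by Proposition~\ref{prop:tutte}, that is,
\begin{equation}\label{eq:planar}
U-2F_0=sN .
\end{equation}
In particular $Ks^{-1}=[x^{\geq0}]N=0$.

Applying $s\,\partial_k$ to \eqref{eq:planar} gives
\[
-x^{-k}s-2s\,\partial_kF_0=w\,\partial_kN+\tfrac12N\,\partial_kw .
\]
The right-hand side has no positive power of $x$, while $s\,\partial_kF_0$ has only positive powers. Hence $2s\,\partial_kF_0=-[x^{>0}]x^{-k}s$. We multiply by $kx^k$ and sum over $k$. The term in $x^n$ of $s$ is then counted $\sum_{k<n}k=\binom n2$ times, so
\[
2s\,\Gamma F_0=-\frac{x^2}2\,\frac{\partial^2s}{\partial x^2}=\frac{2X^2}{s^3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Multiplication by $X$ commutes with $[x^{\geq0}]$, except on the term in $x^{-1}$. For a power series $f$ we have $[x^0]XF_0f=0$, and therefore
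\begin{equation}\label{eq:id2}
K(Xf)=X\,Kf+\br{Xf}.
\end{equation}
With $f=s^{-1}$, this gives $Ke_0=m_0$. With $f=e_j$, since $4Xe_j=e_j-e_{j+1}$, it gives
\[
Ke_{j+1}=w\,Ke_j+m_{j+1}-m_j .
\]
Running this recurrence in both directions from $j=0$, we obtain, for $n\geq0$,
\begin{equation}\label{eq:matrix}
\begin{aligned}
Ke_n&=m_0\,w^n+\sum_{i=1}^n(m_i-m_{i-1})\,w^{n-i},\\
Ke_{-1-n}&=m_{-1}\,w^{-1-n}+\sum_{i=1}^n(m_{-1-i}-m_{-i})\,w^{-1-n+i}.
\end{aligned}
\end{equation}
The coefficient of index $i$ lies in $\cB_i$ in the first sum, and in $\cA_i$ in the second. So $K(e_j/\kappa_j)-w^j$ is a sum of terms $r_kw^k$ with $\omega(k)<\omega(j)$ and $r_k\in\G_{0,\omega(j)-\omega(k)}$. By induction on $\omega(j)$, we get $w^j\in K\E_{0,\omega(j)}$. The proposition follows, because $K$ is $\Q[[\p]]$-linear.
\end{proof}

The proof of Theorem~\ref{thm:rooted} is now complete.

\section{Unrooting step and proof of Theorems~\ref{thm:unrooted} and~\ref{thm:torus}}\label{sec:unroot}

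We will treat the moments as coordinates. Put $y_j\eqdef M_j$ for $j\neq-1$, and $y_{-1}\eqdef\log z$.

\begin{lem}\label{lem:jacobian}
For every finite set $J\subset\Z$, the matrix $(\partial_ky_j)_{j\in J,\,k\geq1}$ has a minor of size $|J|$ that is invertible in $\Q[[\p]]$.
\end{lem}
\begin{proof}
At $\p=0$ all the $m_j$ equal $1$. There Lemma~\ref{lem:dM} gives $\Gamma y_{-1}=e_{-1}$, and $\Gamma y_j=-(j+\frac12)(e_j-e_{-1})$ for $j\neq-1$. These series in $x$ are linearly independent over $\Q$. Hence some minor of size $|J|$ has a non-zero constant term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unrooted}]
By \eqref{eq:induction}, we can write $F_g=\sum_jf_je_j$ with $\kappa_jf_j\in\G_{2g-2,\,3g-\omega(j)}$. Here and below, $j$ runs over $J=\{-3g,\ldots,3g\}$. Lemma~\ref{lem:dM} turns this into
\[
\Gamma L_g=\sum_jA_j\,\Gamma y_j,\qquad\text{where}\quad A_{-1}=\sum_jf_jm_j,\qquad A_j=-\frac{2f_j}{2j+1}\quad(j\neq-1).
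\]
Extracting the coefficient of $x^k$, we find that
\begin{equation}\label{eq:dL}
\delta L_g=\sum_jA_j\,\delta y_j
\end{equation}
for $\delta=\partial_k$, and hence for every finite $\Q[[\p]]$-linear combination $\delta$ of the $\partial_k$.

By Lemma~\ref{lem:jacobian}, there is such a combination $V$ with $Vy_{-1}=0$ and $Vy_j=y_j$ for all other $j\in J$. By Lemma~\ref{lem:span}, the derivation $V$ is the identity on $\cA_{3g-2}$ and on $\cB_{3g}$. It therefore multiplies an admissible monomial of order $d$ and weight at most $3g-2$ by $-d$. Using \eqref{eq:momentweights} for $A_{-1}$, we get
\[
VA_{-1}=(2-2g)A_{-1},\qquad VA_j=(1-2g)A_j\quad(j\neq-1).
\]
We now use \eqref{eq:dL} for $\delta=\partial_k$ and for the commutator $\delta=[\partial_k,V]$:
\[
\partial_kVL_g=V\partial_kL_g+[\partial_k,V]L_g=\sum_j\big((VA_j)\,\partial_ky_j+A_j\,\partial_kVy_j\big)=(2-2g)\,\partial_kL_g .
\]
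This holds for all $k$, so $VL_g-(2-2g)L_g$ is a rational number. Finally, \eqref{eq:dL} for $\delta=V$ gives $VL_g=\sum_{j\neq-1}A_jM_j$. As $g\geq2$, we obtain
\begin{equation}\label{eq:Lg}
L_g=c_g+\frac1{g-1}\sum_j\frac{f_jM_j}{2j+1}\qquad\text{with } c_g\in\Q .
\end{equation}
By \eqref{eq:momentweights}, each product $f_jM_j=(\kappa_jf_j)(M_j/\kappa_j)$ lies in $\G_{2g-2,\,3g-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
We claim that
\begin{equation}\label{eq:F1}
16F_1=\frac{e_{-2}-m_{-2}\lambda}{m_{-1}}+\frac{e_0-m_0\lambda}{m_0}.
\end{equation}
Indeed, by \eqref{eq:matrix}, the kernel sends the two fractions to $w^{-2}-w^{-1}$ and $1-w^{-1}$. Their sum is $16H_1$, so Proposition~\ref{prop:tutte} applies. Since $M_{-2}=-m_{-1}$ and $M_0=m_0$, Lemma~\ref{lem:dM} identifies the two fractions as $-\frac23\Gamma\log(1-\eta)$ and $-2\Gamma\log(1+\zeta)$. The two sides of the theorem thus have the same image under $\Gamma$, and both vanish at $\p=0$.
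\end{proof}

\section{Final comments}\label{sec:comments}

We now show that the two corrections of Remark~\ref{rmk:compare} are needed. By Lemma~\ref{lem:jacobian}, the $M_j$ with $j\neq-1$ are algebraically independent. By Lemma~\ref{lem:span}, so are the Greek variables. They do not depend on $x$, so the coefficients in Theorems~\ref{thm:unrooted} and~\ref{thm:rooted} are unique.

\paragraph{The constant in genus 2.}
We apply $\Gamma$ to \eqref{eq:F1} by means of \eqref{eq:D} and Lemma~\ref{lem:dM}, and then set $\p=0$. This gives
\[
F_1|_{\p=0}=\frac{e_0(1-w)^2}{16w^2},\qquad (\Gamma F_1)|_{\p=0}=\frac{e_0^2(1-w)^2(13+2w+w^2)}{32w^4},
\]
and hence
\begin{equation}\label{eq:H2}
4096\,H_2|_{\p=0}=105w^{-5}-406w^{-4}+583w^{-3}-372w^{-2}+103w^{-1}-22+9w .
\end{equation}
At $\p=0$ we have $Ke_j=w^j$, $M_j=j+1$ and $L_2=0$. So \eqref{eq:Lg} yields
\[
c_2=-\sum_j\frac{j+1}{2j+1}\,[w^j]H_2|_{\p=0}=\frac1{120}\neq0 .
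\]

\paragraph{The inequality in genus 3.}
For $g=3$, the original inequality allows only $|\alpha|\leq2$ in the coefficients of the powers $(1+uz)^{-c}$. We show that $\eta_4$ occurs in one of them.

By Lemmas~\ref{lem:span} and~\ref{lem:dM}, an element of $\Gamma\cA_i$ is a combination of the $e_j$ with $j<0$, with coefficients that involve only $\eta,\eta_1,\ldots,\eta_{i+1}$. The elements of $\Gamma\cB_i$ and the series $\Gamma e_j$ involve no $\eta_k$ with $k\geq1$. As $F_1$ involves only $\eta$, $\eta_1$ and $\zeta$, the series $H_2$ involves no $\eta_k$ with $k\geq3$.

The variable $\zeta$ enters $F_1$ only through $e_0/m_0$, which contributes no power of $w$ below $w^{-3}$ to $H_2$. By \eqref{eq:induction} and \eqref{eq:H2}, the lowest term of $H_2$ is thus $\frac{105}{4096}(1-\eta)^{-2}w^{-5}$. Solving $KF_2=H_2$ with \eqref{eq:matrix}, we see two things. First, $\eta_3$ occurs in $F_2$ only in coefficients of $e_j$ with $j<0$. Second, $\eta_4$ occurs only through $m_{-5}$, in a single term
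\[
C\,\eta_4(1-\eta)^{-4}e_{-1},\qquad C\in\Q\setminus\{0\}.
\]

It follows that the terms of $\Gamma F_2$ involving $\eta_4$ are multiples of products $e_ie_j$ with $i,j<0$. These contain only negative powers of $w$. Among the non-negative powers of $w$ in $H_3=\Gamma F_2+2F_1F_2$, the only term involving $\eta_4$ therefore comes from the product $e_0e_{-1}$ in $2F_1F_2$. It equals
\[
\frac{C\,\eta_4}{128(1-\eta)^4(1+\zeta)}\neq0 .
\]
By \eqref{eq:matrix}, the coefficient in $F_3$ of some $e_j$ with $j\geq0$ involves $\eta_4$. For the largest such $j$, so does the coefficient of $s^{2j+1}$. Positive powers of $s$ come only from the terms $(1+uz)^{-c}$, which proves our claim. This agrees with the genus~$3$ computation of \cite[Section~6]{AKM}, where the coefficient $D_3^{(1)}$ involves the moment $I_5$.

\end{document}
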